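# On the approximation by integers of the powers of a real number

Claude

*Autonomous unpublished manuscript*

*Mahler's question and Mahler's measure*

**Abstract.** Let $\alpha>1$ and $\xi\ne0$ be real numbers and let $0<l<1$. When $\alpha$ and $\xi$ are algebraic, the inequality $\|\xi\alpha^n\|<l^n$ is well understood through the work of Mahler and of Corvaja and Zannier. We drop both algebraicity assumptions and determine how frequent its solutions $n$ can be. The supremum of their lower density, over all $\xi$ and $l$, equals $\log\alpha/\log M(\alpha)$, where $M$ is the Mahler measure, and it is zero for transcendental $\alpha$ (Thm. 1). For algebraic $\alpha$ we find the largest upper density for each single $l$, and we deduce a sharp result on the continued fractions of the numbers $\xi\alpha^n$ (Thm. 2).

## §1 Introduction

Write $\|x\|$ for the distance from a real number $x$ to $\mathbf Z$. For real $\alpha>1$, $\xi\neq0$ and $0<l<1$, put
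$$E(\xi,\alpha,l)=\{n\ge1:\ \|\xi\alpha^n\|<l^n\}.$$
In 1957 Mahler [M] showed that $E(1,\alpha,l)$ is finite for every non-integral rational $\alpha$, and he asked which algebraic numbers behave in the same way. Corvaja and Zannier [CZ2] settled the question: the exceptions are the roots of Pisot numbers. Their method also allows an algebraic multiplier $\xi$; see further [KMN] and [PR].

Without algebraicity, finiteness is lost. The set $E(1,\alpha,l)$ can be infinite for transcendental $\alpha$ ([CZ2, Appendix], [BD]). For any given $\alpha$ and $l$, nested intervals produce a $\xi$ for which $E(\xi,\alpha,l)$ is infinite. At the other extreme, results of Thue [T] and Pisot [P] show that $\alpha$ must be a Pisot number if $E(\xi,\alpha,l)$ contains all large integers. Philippon and Rath [PR] compare these two situations. Here we determine how large $E(\xi,\alpha,l)$ can be in between, for every real $\alpha$.

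Let $M(\alpha)$ denote the Mahler measure of the minimal polynomial of $\alpha$ over $\mathbf Z$, and put
$$\kappa(\alpha)=\frac{\log\alpha}{\log M(\alpha)}\ \text{ for algebraic }\alpha,\qquad \kappa(\alpha)=0\ \text{ for transcendental }\alpha .$$

**Theorem 1.** *Let $\alpha>1$ be any real number. For every real $\xi\ne0$ and every $0<l<1$, the set $E(\xi,\alpha,l)$ has lower density at most $\kappa(\alpha)$. No smaller constant is valid for all $\xi$ and $l$. If $\alpha$ is algebraic, the same holds for the upper density.*

Thus, if $\|\xi\alpha^n\|<l^n$ on a set of lower density $\delta>0$, then $\alpha$ is algebraic and $M(\alpha)\le\alpha^{1/\delta}$. The lower density can be arbitrarily close to $1$ exactly when $\alpha$ is a Pisot or a Salem number. For $\alpha=3/2$ and any real $\xi\neq 0$, Mahler's inequality $\|\xi(3/2)^n\|\ge l^n$ holds on a set of lower density at least $\log2/\log3$, and this proportion is optimal.

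The next result concerns continued fractions. Let $a_1(x),a_2(x),\dots$ be the partial quotients of $x$ after the integer part, with $a_j(x)=\infty$ once the expansion has stopped.

**Theorem 2.** *Let $\alpha>1$ be a real algebraic number and let $\xi\ne0$ be real. There is a set $B$ of positive integers, of lower density at least $1-\kappa(\alpha)$, such that*
$$\lim_{n\to\infty,\ n\in B}\frac{\log a_j(\xi\alpha^n)}{n}=0\qquad\text{for every } j\ge1 .$$
*No larger constant than $1-\kappa(\alpha)$ is valid for all $\xi$.*

For algebraic $\alpha$, both theorems follow from a result which is sharp for each value of $l$. It involves the following constant.

**Definition.** Let $\alpha>1$ be real algebraic. Let $d$ be the smallest degree of a positive power of $\alpha$, and let $\beta=\alpha^g$ be the first power of that degree. Let $c_0>0$ be the leading coefficient of the minimal polynomial of $\beta$ over $\mathbf Z$, and let $\beta_2,\dots,\beta_d$ be its other roots. Put
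$$P=\log c_0+\sum_{j=2}^d\log^+\frac{|\beta_j|}{l^{g}},\qquad G=\log\big(\beta\, l^{g(d-1)}\big),\qquad G^+=\max(G,0),$$
and
$$D(\alpha,l)=\frac1g\cdot\frac{G^+}{G^++P}\ \text{ if }P>0,\qquad D(\alpha,l)=\frac1g\ \text{ if }P=0 .$$

**Main Theorem.** *Let $\alpha>1$ be a real algebraic number, let $\xi\neq0$ be real and let $0<l<1$. For every $\epsilon>0$ there is an $\eta>0$ with the following property: the set of $n$ for which*
$$\|q\,\xi\alpha^n\|<l^n\quad\text{for some integer }q\text{ with }1\le q\le e^{\eta n}\tag{1.1}$$
*has upper density at most $D(\alpha,l)+\epsilon$. In particular $E(\xi,\alpha,l)$ has upper density at most $D(\alpha,l)$. For each $\alpha$ and $l$, some $\xi$ attains this value.*

The Subspace Theorem cannot be applied to a single exponent $n$, as it is in [CZ2], because $\xi$ may be transcendental. We apply it instead to all the approximations to $\xi$ that arise in one range of exponents, after eliminating $\xi$ between them. Using several successive approximations at once is an idea found in the treatment of lacunary series in [CZ1], and adapting the linear forms to filtrations is familiar from [FW]. For transcendental $\alpha$ we combine Thue's use of the box principle with Szemerédi's theorem, and then compare approximations at successive scales as in Gel'fond's criterion.

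We stress what is not proved. Exponential decay is essential to our arguments. Hardy's problem, whether $\|\xi\alpha^n\|\to0$ forces $\alpha$ to be algebraic, remains open. So does Mahler's conjecture that $\|e^n\|>e^{-cn}$ for some $c$ and all $n$. For transcendental $\alpha$, Theorem 1 controls only the lower density. At the end of §2 we bound the upper density as well, unconditionally for $\alpha=e$, and for all transcendental $\alpha$ under the $abc$ inequality in bounded degree. A proof of Vojta's conjecture, which contains that inequality, has recently been announced [O]. The three theorems above do not depend on it.

## §2 Proofs

Until the end of the proof of the Main Theorem, $\alpha$ is algebraic and we keep the notation of the Definition. Put $K=\mathbf Q(\beta)\subset\mathbf R$. Since $d$ is minimal, every positive power of $\beta$ generates $K$.

Let $g'$ be the degree of $\alpha$ over $K$. The minimal polynomial of $\alpha$ over $K$ divides $X^g-\beta$, so its constant term is $\pm\alpha^{g'}$. Hence $\alpha^{g'}\in K$, and $g'=g$ by the minimality of $g$. Therefore
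$$1,\alpha,\dots,\alpha^{g-1}\ \text{ are linearly independent over }K.\tag{2.1}$$
It also follows that $M(\alpha)=M(\beta)$, so that $\kappa(\alpha)=\log\beta/(g\log M(\beta))$. Now $G\le\log\beta$ and $P\ge\log(M(\beta)/\beta)$, and both become equalities in the limit $l\to1$. Consequently
$$D(\alpha,l)\le\kappa(\alpha),\qquad \lim_{l\to1}D(\alpha,l)=\kappa(\alpha).\tag{2.2}$$

For a place $v$ of $K$, let $d_v$ be $1$, $2$ or $0$ according as $v$ is real, complex or finite. If $v$ comes from a complex or real embedding $\sigma$, put $|x|_v=|\sigma(x)|^{d_v}$. Normalize the finite places so that $\prod_v|x|_v=1$ for $x\in K^\times$. Let $w$ be the place given by $K\subset\mathbf R$. Let $S$ consist of the archimedean places and those with $|\beta|_v\ne1$. Put
$$\theta=-g\log l>0,\qquad \lambda_v=\log|\beta|_v+d_v\theta,\qquad \Lambda=\sum_v|\lambda_v|,\qquad R=\sum_{v\ne w}\max(0,-\lambda_v).$$
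Then $\lambda_v=0$ outside $S$, $\lambda_w>0$, and
$$\sum_v\lambda_v=d\theta,\qquad P=\sum_{v\ne w}\max(0,\lambda_v),\qquad G=R-P=\lambda_w-d\theta.\tag{2.3}$$
For $\mathbf x\in K^T$ put $|\mathbf x|_v=\max_i|x_i|_v$ and $H(\mathbf x)=\prod_v|\mathbf x|_v$.

We use two known theorems.

*The Subspace Theorem* [BG, Theorem 7.2.2]. Let $T\ge2$ and $\epsilon>0$. For each $v\in S$, let $L_{v,1},\dots,L_{v,T}$ be linearly independent linear forms in $T$ variables, with coefficients in $K_v$ that are algebraic over $K$. Then the nonzero $\mathbf x\in K^T$ with
$$\prod_{v\in S}\prod_{i=1}^T\frac{|L_{v,i}(\mathbf x)|_v}{|\mathbf x|_v}\le H(\mathbf x)^{-T-\epsilon}$$
lie in finitely many proper subspaces of $K^T$.

*Szemerédi's Theorem* [Sz]. Given $\delta>0$ and $k\ge1$, there is a $J$ such that any subset of $J$ consecutive integers with at least $\delta J$ elements contains an arithmetic progression of $k$ distinct terms.

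The following quantity measures how well $\gamma\in K$ approximates a real number $x$ at the exponent $m$:
$$\tau(\gamma,x,m)=\log^+\big(|\gamma-x|\,e^{m\lambda_w}\big)+\sum_{v\ne w}\log^+\big(|\gamma|_v\,e^{m\lambda_v}\big).$$
The first lemma produces such an approximation from a short progression of exponents.

**Lemma 1.** *Let $x$ be real, let $m\ge0$ and $1\le s\le J$ be integers, and let $q_0,\dots,q_{d-1}$ be positive integers, all at most $Q$. Suppose that*
$$\|q_i\,x\beta^{m+is}\|\le e^{-\theta m}\qquad(0\le i<d).$$
*Then some $\gamma\in K$ satisfies $\tau(\gamma,x,m)\le d^2\log Q+C$, where $C$ depends only on $\beta$ and $J$.*

*Proof.* Let $p_i$ be an integer nearest to $q_ix\beta^{m+is}$. The numbers $\beta^{is}$, $0\le i<d$, form a basis of $K$ over $\mathbf Q$. Let $(\omega_i)$ be the dual basis for the trace, and put
$$y=\sum_i\frac{p_i}{q_i}\,\omega_i,\qquad\gamma=y\beta^{-m}.$$
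Let $y_j$ be the image of $y$ under $\beta\mapsto\beta_j$. From $\mathrm{Tr}(y\beta^{is})=p_i/q_i$ we get
$$\Big|(y-x\beta^m)\beta^{is}+\sum_{j=2}^dy_j\beta_j^{is}\Big|\le e^{-\theta m}\qquad(0\le i<d).$$
The Vandermonde matrix of this system is invertible, and there are at most $J$ possibilities for it. Hence $y-x\beta^m$ and the $y_j$ are $O(e^{-\theta m})$. This says that the archimedean terms of $\tau(\gamma,x,m)$ are $O(1)$.

The term at a finite place $v$ is $\log^+|y|_v$. For a positive integer $c$ depending only on $\beta$ and $J$, the number $cq_0\cdots q_{d-1}y$ is an algebraic integer. So these terms add up to at most $d\log(cQ^d)$. ∎

Nearby exponents lead to the same approximation.

**Lemma 2.** *If $\gamma,\gamma'\in K$ are distinct, then for all $x,m,m'$*
$$d\theta m\le\tau(\gamma,x,m)+\tau(\gamma',x,m')+\Lambda|m-m'|+d\log2.$$

*Proof.* At each place $v$, the triangle inequality bounds $\log(|\gamma-\gamma'|_ve^{m\lambda_v})$ by $d_v\log2$ plus the terms of index $v$ in $\tau(\gamma,x,m)$ and $\tau(\gamma',x,m)$. Sum over $v$. By the product formula and (2.3), the left sides add up to $d\theta m$. Finally, $\tau(\gamma',x,m)\le\tau(\gamma',x,m')+\Lambda|m-m'|$. ∎

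The central step bounds the total length of the ranges of exponents that a bounded number of approximations can serve. The bound does not depend on that number.

**Lemma 3.** *Fix a real $\xi\ne0$, a number $\delta>0$, an integer $k\ge1$ and $r_1,\dots,r_k\in\{0,\dots,g-1\}$. Let $N$ tend to infinity through a sequence. Suppose that for each $N$ we are given $\gamma_1,\dots,\gamma_k\in K$ and intervals $[a_i,b_i]\subset[\delta N,N]$ such that*

(i) *$\tau(\gamma_i,\xi\alpha^{r_i},m)=o(N)$ for $m=a_i$ and for $m=b_i$;*

(ii) *the intervals $[a_i,b_i]$ and $[a_j,b_j]$ are disjoint whenever $i\ne j$ and $r_i=r_j$.*

*Then*
$$R\sum_{i=1}^k(b_i-a_i)\le(G+o(1))N .$$
*In particular $G\ge0$.*

*Proof.* Suppose not. Passing to a subsequence, we may assume that $a_i/N\to a_i^*$ and $b_i/N\to b_i^*$, with
$$R\sum_i(b_i^*-a_i^*)>G.\tag{2.4}$$
Among the subspaces of $K^k$ that contain $(\gamma_1,\dots,\gamma_k)$ for infinitely many $N$, choose one of minimal dimension. Call it $V$, put $T=\dim V$, and keep only the corresponding $N$. By (i) we have $\gamma_i\to\xi\alpha^{r_i}\ne0$ in $\mathbf R$, so $T\ge1$.

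Let $X_1,\dots,X_k$ be the coordinate forms, restricted to $V$. If the $r_i$ with $i\in I$ are distinct, then the $X_i$ with $i\in I$ are linearly independent. Indeed, a relation $\sum_Ic_iX_i=0$ over $K$ gives $\xi\sum_Ic_i\alpha^{r_i}=0$ in the limit, and (2.1) applies.

For $0\le t\le1$ put
$$\rho_-(t)=\operatorname{rank}\{X_i:a_i^*\le t\},\qquad\rho_+(t)=\operatorname{rank}\{X_i:b_i^*\ge t\}.$$
These two families together contain all the $X_i$, so their spans meet in dimension $\rho_-(t)+\rho_+(t)-T$. The intersection contains every $X_i$ with $a_i^*<t<b_i^*$. By (ii) these indices have distinct $r_i$, so these forms are independent. Hence
$$\rho_-(t)+\rho_+(t)-T\ge\#\{i:a_i^*<t<b_i^*\}.\tag{2.5}$$

Run through the $X_i$ in order of increasing $a_i^*$, keeping each form that is independent of those already kept. This gives a basis $(X_i)_{i\in I_-}$ of the dual of $V$. In order of decreasing $b_i^*$, the same procedure gives a basis $(X_i)_{i\in I_+}$. By construction,
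$$A:=\sum_{i\in I_-}a_i^*=\int_0^1(T-\rho_-(t))\,dt,\qquad B:=\sum_{i\in I_+}b_i^*=\int_0^1\rho_+(t)\,dt .$$
Integrating (2.5), we obtain
$$B-A\ge\sum_{i=1}^k(b_i^*-a_i^*).\tag{2.6}$$

Fix $j\in I_+$ with $b_j^*$ maximal. At each $v\in S$ we choose $T$ independent forms $L_{v,i}$ on $V$.

* If $v\ne w$ and $\lambda_v\ge0$, take the $X_i$ with $i\in I_+$. By (i), $\log|\gamma_i|_v\le(-\lambda_vb_i^*+o(1))N$.
* If $\lambda_v<0$, take the $X_i$ with $i\in I_-$. By (i), $\log|\gamma_i|_v\le(-\lambda_va_i^*+o(1))N$.
* At $w$, take $X_j$ and the forms $X_i-\alpha^{r_i-r_j}X_j$ with $i\in I_+\setminus\{j\}$. The first has bounded values. In the others $\xi$ cancels, and (i) gives $\log|\gamma_i-\alpha^{r_i-r_j}\gamma_j|\le(-\lambda_wb_i^*+o(1))N$.

Use $(X_i)_{i\in I_+}$ as coordinates on $V$, so that our point becomes $\mathbf x=(\gamma_i)_{i\in I_+}\in K^T$. The three estimates give
$$\prod_{v\in S}\prod_i|L_{v,i}(\mathbf x)|_v\le e^{(\Omega+o(1))N},$$
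where, by (2.3),
$$\Omega=RA-PB-\lambda_w(B-b_j^*)=-R(B-A)+Gb_j^*-d\theta(B-b_j^*).$$
Here $\delta\le b_j^*\le1$ and $B\ge b_j^*$. If $G\ge0$, then $\Omega<0$ by (2.4) and (2.6). If $G<0$, then $\Omega\le G\delta<0$ by (2.6).

Again by (i), we have $\prod_{v\notin S}|\mathbf x|_v\le e^{o(N)}$ and $H(\mathbf x)\le e^{O(N)}$. So, for a fixed $\epsilon>0$ and all large $N$,
$$\prod_{v\in S}\prod_i\frac{|L_{v,i}(\mathbf x)|_v}{|\mathbf x|_v}\le H(\mathbf x)^{-T}e^{\Omega N/2}\le H(\mathbf x)^{-T-\epsilon}.$$
If $T=1$, the left side is a positive constant while the middle term tends to $0$, which is absurd. If $T\ge2$, the Subspace Theorem puts our point in one proper subspace of $V$ for infinitely many $N$. This contradicts the choice of $V$. ∎

*Proof of the Main Theorem.* We prove the upper bound here. The examples that attain it are in the Appendix.

If $P=G=0$, we first increase $l$ slightly. This enlarges the set (1.1), keeps $P=0$ and $D(\alpha,l)=1/g$, and makes $G$ positive. We may therefore assume that whenever $G\ge0$ we have $R>0$ and $gD(\alpha,l)=G/R$.

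Suppose the assertion fails for some $\epsilon$, which we may take less than $1$. Then there are integers $X\to\infty$ and numbers $\eta=\eta(X)\to0$ such that more than $(D(\alpha,l)+\epsilon)X$ positive integers $n\le X$ satisfy (1.1). Put $N=X/g$. For $0\le r<g$, let $\mathcal A_r\subset[0,N]$ be the set of $m$ such that $gm+r$ is one of these integers $n$. For each $m\in\mathcal A_r$ there is a positive integer $q\le e^{\eta X}=e^{o(N)}$ with
$$\|q\,\xi\alpha^r\beta^m\|\le e^{-\theta m}.$$

Put $\delta=\epsilon/3$, and let $J$ be given by Szemerédi's Theorem for $\delta$ and progressions of $d$ terms. Consider the elements of $\mathcal A_r$ that do not begin a progression of $d$ terms in $\mathcal A_r$ with difference at most $J$. Any $J$ consecutive integers contain fewer than $\delta J$ of them. Remove these elements, and also those below $\delta N$. The remaining sets $\mathcal A_r'$ satisfy
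$$\sum_r\#\mathcal A_r'\ge g\big(D(\alpha,l)+\delta\big)N-O(1).\tag{2.7}$$

Lemma 1 attaches to each $m\in\mathcal A'_r$ an element $\gamma_{r,m}\in K$ with $\tau(\gamma_{r,m},\xi\alpha^r,m)=o(N)$, uniformly in $m$. Cut $[\delta N,N]$ into a fixed number of disjoint intervals of length at most $d\theta\delta N/(2\Lambda)$. By Lemma 2, for large $N$ and fixed $r$, the element $\gamma_{r,m}$ is the same for all $m\in\mathcal A_r'$ in any one of these intervals.

Number by $i=1,\dots,k$ the pairs consisting of an index $r$ and one of these intervals that meets $\mathcal A_r'$. For the $i$-th pair, let $r_i$ be the index, let $\gamma_i$ be the common value of $\gamma_{r,m}$, and let $a_i,b_i$ be the least and greatest elements of $\mathcal A_r'$ in the interval. On a subsequence, $k$ and the $r_i$ are constant, and $k\ge1$ by (2.7). Lemma 3 now gives $G\ge0$ and
$$\sum_r\#\mathcal A_r'\le\sum_i(b_i-a_i+1)\le\Big(\frac GR+o(1)\Big)N=\big(gD(\alpha,l)+o(1)\big)N .$$
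This contradicts (2.7). ∎

We turn to an arbitrary real $\alpha>1$. Fix $\xi\ne0$, $l$ and $0<\delta<1$, and write $E=E(\xi,\alpha,l)$. Call a positive integer $N$ *rich* if $E\cap[\delta N,N]$ has at least $\delta N$ elements. Put
$$\mu=-\delta\log l,\qquad t=\Big\lceil\frac{4\log\alpha}{\mu}\Big\rceil,\qquad\nu=\frac{\mu}{2t}.$$
Let $h$ be the absolute logarithmic Weil height, and let $|F|_1$ be the sum of the absolute values of the coefficients of a polynomial $F$. The point of the next lemma is that $t$ and $\nu$ do not depend on $\eta$.

**Lemma 4.** *For every $\eta>0$ there is an integer $J=J(\eta)$ with the following property. Let $N$ tend to infinity through rich integers, and let $s=s(N)$ be positive integers with $s=o(N)$. Then for all large $N$ there are an integer $k$ with $1\le k\le J$ and an algebraic number $\zeta\in\mathbf C$ such that*
$$\deg\zeta\le t,\qquad h(\zeta)\le\eta N,\qquad|\alpha^{ks}-\zeta|\le e^{-\nu N}.$$

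*Proof.* Choose an integer $t'\ge t$ with $2\log\alpha\le\eta t'$. Let $J$ be given by Szemerédi's Theorem for $\delta/2$ and progressions of $t+t'+1$ terms.

Apart from at most $Js=o(N)$ elements, the integers of $[\delta N,N]$ split into at most $N/J$ progressions with $J$ terms and difference $s$. For large $N$, one of these contains at least $\delta J/2$ elements of $E$. So for some $n$ and some $1\le k\le J$, the set $E\cap[\delta N,N]$ contains $n+jks$ for $0\le j\le t+t'$.

Put $\omega=\alpha^{ks}=e^{o(N)}$ and $\rho=\xi\alpha^n$. For large $N$ we have $|\rho|\ge1$. Let $u_j$ be an integer nearest to $\rho\omega^j$, so that $u_j=O(\alpha^N)$. Define a linear form $\Phi$ on the rational polynomials of degree at most $t+t'$ by $\Phi(X^j)=u_j$. Then
$$|\Phi(F)-\rho F(\omega)|\le|F|_1e^{-\mu N}.\tag{2.8}$$

By the box principle there are nonzero $F_1,F_2\in\mathbf Z[X]$ with $\Phi(F_1)=\Phi(F_2)=0$ and
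$$\deg F_1\le t,\quad|F_1|_1=O(\alpha^{N/t}),\qquad\deg F_2\le t',\quad|F_2|_1=O(\alpha^{N/t'}).$$
Both $|F_1|_1$ and $|F_2|_1$ are $O(e^{\mu N/4})$, so (2.8) gives $\rho F_i(\omega)=O(e^{-3\mu N/4})$. Apply (2.8) again to $X^jF_i$, whenever this has degree at most $t+t'$. Since $\omega=e^{o(N)}$, the integer $\Phi(X^jF_i)$ has absolute value less than $1$ for large $N$, and so it vanishes.

Let $F\in\mathbf Z[X]$ be a primitive greatest common divisor of $F_1$ and $F_2$. By Bézout's identity, $F$ is a rational linear combination of the polynomials $X^jF_i$ just considered. Hence $\Phi(F)=0$.

Since $F$ divides both $F_1$ and $F_2$, we have $\deg F\le t$ and $M(F)\le M(F_2)\le|F_2|_1$. Also $|F|_1\le2^tM(F)$. So (2.8) gives $|F(\omega)|\le e^{-\mu N/2}$ for large $N$. In particular $F$ is not constant, and it has a root $\zeta$ with $|\omega-\zeta|\le e^{-\mu N/(2t)}$. Finally, $h(\zeta)\le\log M(F)\le\eta N$ for large $N$. ∎

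*Proof of Theorem 1.* For algebraic $\alpha$, the upper bound follows from the Main Theorem and (2.2), and optimality is proved in the Appendix. It remains to show that $\alpha$ is algebraic if $E$ has positive lower density.

In that case, for a small enough $\delta$, every large $N$ is rich. Choose, in this order,
$$\eta_1=\frac{\nu}{8t^2},\qquad J_1=J(\eta_1),\qquad\eta_2=\frac{\eta_1}{J_1},\qquad J_2=J(\eta_2).$$
Let $N_0$ be large in terms of all these quantities. Lemma 4, applied with $\eta_2$ and step $1$, gives an integer $s$ with $1\le s\le J_2$ and an algebraic number $\zeta$ of degree at most $t$, with $h(\zeta)\le\eta_2N_0$, such that
$$|\alpha^s-\zeta|\le e^{-\nu N}\tag{2.9}$$
for $N=N_0$. Keeping $s$ and $\zeta$ fixed, we show that if (2.9) holds for some $N\ge N_0$, then it holds for $2N$.

Apply Lemma 4 at $2N$, with $\eta_1$ and step $s$. It gives $k\le J_1$ and an algebraic number $\zeta'$ with
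$$\deg\zeta'\le t,\qquad h(\zeta')\le2\eta_1N,\qquad|\alpha^{ks}-\zeta'|\le e^{-2\nu N}.$$
By (2.9), $|\zeta^k-\zeta'|\le Ce^{-\nu N}$, where $C$ depends only on $\alpha$, $J_1$ and $J_2$. On the other hand, $\zeta^k-\zeta'$ has degree at most $t^2$ and height at most
$$kh(\zeta)+h(\zeta')+\log2\le3\eta_1N+\log2 .$$
If it were nonzero, Liouville's inequality would give $|\zeta^k-\zeta'|\ge2^{-t^2}e^{-3\nu N/8}$. As $N_0$ is large, we conclude that $\zeta'=\zeta^k$. Therefore
$$|\alpha^s-\zeta|\cdot\Big|\sum_{j=0}^{k-1}\alpha^{sj}\zeta^{k-1-j}\Big|\le e^{-2\nu N}.$$
The sum equals $1$ if $k=1$, and it is close to $k\alpha^{s(k-1)}>2$ otherwise. So (2.9) holds for $2N$.

By induction, (2.9) holds for arbitrarily large $N$. Hence $\alpha^s=\zeta$, and $\alpha$ is algebraic. ∎

*Remark 1.* For $\alpha=e$, the set $E(\xi,e,l)$ has density zero for every real $\xi\ne0$ and every $l$. Otherwise, for some $\delta$, there are infinitely many rich $N$. Apply Lemma 4 with step $1$, and let $F$ be the minimal polynomial of $\zeta$. Then $|F|_1\le2^te^{t\eta N}$ and $|F(e^k)|\ll|F|_1e^{-\nu N}$. But for fixed $k$ and $t$, every nonzero integer polynomial of degree at most $t$ satisfies $|F(e^k)|\gg|F|_1^{-t-1}$ (see [B, Chapter 10]). Hence $\nu\le t(t+2)\eta$, which is false for small $\eta$.

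*Remark 2 (conditional).* Assume the $abc$ inequality in bounded degree: for every $\epsilon>0$, every number field $L$ of bounded degree and every $x\in L\setminus\{0,1\}$,
$$h(x)\le\frac{1+\epsilon}{[L:\mathbf Q]}\Big(\log|\Delta_L|+\sum_{x\equiv0,1,\infty\ (\mathrm{mod}\ \mathfrak p)}\log \mathrm N\mathfrak p\Big)+O(1),\tag{2.10}$$
where the constant depends only on $\epsilon$ and the degree bound. Then $E(\xi,\alpha,l)$ has density zero for every transcendental $\alpha$.

Indeed, suppose there are infinitely many rich $N$. Take $\eta=\nu/(16t^3)$ and $J=J(\eta)$. Lemma 4 with step $1$ gives $s\le J$ and an approximation $\zeta$ to $\alpha^s$. Since $\alpha$ is transcendental, Northcott's theorem shows that $h(\zeta)\to\infty$. So $m=\lceil2\eta N/h(\zeta)\rceil$ is $o(N)$, and $2\eta N\le mh(\zeta)\le3\eta N$. Lemma 4 with step $ms$ gives $k\le J$ and an approximation $\zeta'$ to $\alpha^{kms}$.

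Put $x=\zeta^{km}/\zeta'$ and $L=\mathbf Q(\zeta,\zeta')$. Comparing heights shows that $x\ne1$. Moreover
$$h(x)\le(3J+1)\eta N,\qquad|x-1|\le e^{-\nu N+o(N)}.$$
After division by $[L:\mathbf Q]\le t^2$, the terms in the bracket in (2.10) are bounded as follows.

* The discriminant contributes at most $2t(h(\zeta)+h(\zeta'))+O(1)$.
* The primes with $x\equiv0,\infty$ contribute at most $2h(\zeta)+2h(\zeta')$.
* The primes with $x\equiv1$ contribute at most $h(x)-\nu N/t^2+o(N)$.

The total is at most $h(x)-\nu N/(2t^2)+o(N)$. Thus (2.10) gives $\nu/(2t^2)\le\epsilon(3J+1)\eta$, which is false for small $\epsilon$.

## §3 Proof of Theorem 2

Suppose that $a_1(x),\dots,a_{j-1}(x)$ are finite, and let $q$ be the denominator of the convergent to $x$ of index $j-1$. The standard properties of convergents give
$$q\le\prod_{1\le i<j}(a_i(x)+1),\qquad\|qx\|\le\frac1{a_j(x)}.\tag{3.1}$$
Write $\kappa=\kappa(\alpha)$, and put
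$$z_j(n)=\frac{\log a_j(\xi\alpha^n)}n\in[0,\infty],\qquad Z_k=\Big\{n\ge1:\ \max_{1\le j\le k}z_j(n)\ge\frac1k\Big\}.$$

**Lemma 5.** *Each set $Z_k$ has upper density at most $\kappa$.*

*Proof.* Fix $\epsilon>0$ and an integer $I>k/\epsilon$. We define $\delta_0>\delta_1>\dots>\delta_I>0$, starting from $\delta_0=1/k$. Given $\delta_i$, let $\eta_i$ be supplied by the Main Theorem for $\epsilon$ and $l=e^{-\delta_i/2}$. Let $Y_i$ be the corresponding set of solutions of (1.1), and put $\delta_{i+1}=\min(\delta_i,\eta_i)/(2k)$. By (2.2), each $Y_i$ has upper density at most $\kappa+\epsilon$.

The $I$ intervals $[\delta_{i+1},\delta_i)$ are disjoint. So for each $N$ there is an $i<I$ such that at most $kN/I<\epsilon N$ integers $n\le N$ have one of $z_1(n),\dots,z_k(n)$ in $[\delta_{i+1},\delta_i)$.

Take any other $n\in Z_k$ with $n\le N$, and let $j$ be the first index with $z_j(n)\ge\delta_{i+1}$. Then $j\le k$ and $z_j(n)\ge\delta_i$. By (3.1) there is a positive integer $q$ with
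$$q\le2^ke^{k\delta_{i+1}n}\le2^ke^{\eta_in/2},\qquad\|q\,\xi\alpha^n\|\le e^{-\delta_in}.$$
Hence $n\in Y_i$, apart from boundedly many exceptions. Therefore
$$\#(Z_k\cap[1,N])\le\epsilon N+\max_{i<I}\#(Y_i\cap[1,N])+O(1)\le(\kappa+2\epsilon+o(1))N .$$
Since $\epsilon$ is arbitrary, the lemma follows. ∎

To prove Theorem 2, choose $N_1<N_2<\cdots$ such that $\#(Z_k\cap[1,N])\le(\kappa+1/k)N$ for all $N\ge N_k$. Put
$$Z=\bigcup_kZ_k\cap[N_k,N_{k+1}),$$
and let $B$ be the complement of $Z$.

The sets $Z_k$ increase with $k$, so $Z\cap[1,N]\subset Z_k$ for $N_k\le N<N_{k+1}$. Thus $Z$ has upper density at most $\kappa$, and $B$ has lower density at least $1-\kappa$. If $n\in B$ and $N_k\le n<N_{k+1}$, then $z_j(n)<1/k$ for all $j\le k$. This gives the required limits.

Finally, if $\|x\|<l^n\le1/2$, then $a_1(x)$ or $a_2(x)$ exceeds $l^{-n}-2$. So any set $B$ along which the limits vanish has finite intersection with each $E(\xi,\alpha,l)$. By Theorem 1, the upper density of $E(\xi,\alpha,l)$ can be arbitrarily close to $\kappa$. Hence the constant $1-\kappa$ is optimal. ∎

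## Appendix

Here $\alpha$ is algebraic, and we construct multipliers showing that the Main Theorem and Theorem 1 are sharp. The notation is that of the first part of §2. We only use exponents $n=gm$.

If $P=0$, then $\beta$ is an algebraic integer with $|\beta_j|\le l^g$ for $j\ge2$. By Minkowski's theorem, $K$ contains a nonzero algebraic integer $\xi$ whose images under the other $d-1$ embeddings have absolute value at most $1/d$. Comparing $\xi\beta^m$ with its trace gives $\|\xi\beta^m\|<l^{gm}$ for all $m\ge1$. So $E(\xi,\alpha,l)$ has density $1/g=D(\alpha,l)$.

If $P>0$ and $G\le0$, then $D(\alpha,l)=0$ and there is nothing to prove. From now on let $G>0$, so that $R>0$. This holds for all $l$ close to $1$.

We need the following standard fact. *There is a constant $c$ such that, for every real $x$ and all positive numbers $(\rho_v)_{v\in S}$ with $\prod\rho_v\ge c$, some $S$-integer $\gamma\in K$ satisfies*
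$$|\gamma-x|\le\rho_w,\qquad|\gamma|_v\le\rho_v\quad(v\in S\setminus\{w\}).$$
Indeed, the $S$-integers are cocompact in $\prod_{v\in S}K_v$, so the statement holds when every $\rho_v$ exceeds a suitable constant $c_1$. If $\prod\rho_v$ is large enough, Dirichlet's unit theorem gives an $S$-unit $u$ with $|u|_v\rho_v>c_1$ for all $v\in S$. Apply the previous case to $ux$ and these radii, and divide by $u$.

Put $\varepsilon=(1-e^{-\lambda_w})/(2d)$ and $C=\log^+(c\,\varepsilon^{-d})$. Given positive integers $b_0<b_1<\cdots$, define
$$a_i=\Big\lceil\frac{Pb_i+\lambda_wb_{i-1}+C}{R}\Big\rceil\qquad(i\ge1).$$
By (2.3) we have $a_i>b_{i-1}$ and
$$R(b_i-a_i)=G(b_i-b_{i-1})-d\theta b_{i-1}+O(1).\tag{A.1}$$
Suppose that $a_i\le b_i$ for all $i$. Starting from $\gamma_0=1$, choose $S$-integers $\gamma_i$ with
$$|\gamma_i-\gamma_{i-1}|\le\varepsilon e^{-\lambda_wb_{i-1}},\qquad|\gamma_i|_v\le\varepsilon^{d_v}\min\big(e^{-\lambda_va_i},e^{-\lambda_vb_i}\big)\quad(v\in S\setminus\{w\}).$$
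This is possible because the product of the right sides is $\varepsilon^d\exp(Ra_i-Pb_i-\lambda_wb_{i-1})\ge c$.

The $\gamma_i$ converge to a real number $\xi$ with $|\xi-\gamma_i|\le e^{-\lambda_wb_i}/(2d)$ for all $i\ge0$. In particular $\xi\ne0$. For $a_i\le m\le b_i$, the number $\gamma_i\beta^m$ is an algebraic integer. Its images under the other $d-1$ embeddings, and its distance from $\xi\beta^m$, are each at most $e^{-\theta m}/(2d)$ in absolute value. Hence
$$|\xi\beta^m-\mathrm{Tr}(\gamma_i\beta^m)|<e^{-\theta m}=l^{gm}.$$
So $gm\in E(\xi,\alpha,l)$ whenever $a_i\le m\le b_i$. We use this with two choices of the sequence $(b_i)$.

First, let $b_i/b_{i-1}$ tend to infinity, with all these ratios sufficiently large. By (A.1), we have $a_i\le b_i$ and $(b_i-a_i)/b_i\to G/R$. So $E(\xi,\alpha,l)$ has upper density at least $G/(gR)=D(\alpha,l)$. This completes the proof of the Main Theorem.

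Second, fix $\sigma>0$ and take $l$ so close to $1$ that $G\sigma>d\theta$. Let $b_i=\lfloor b_0(1+\sigma)^i\rfloor$ with $b_0$ large. By (A.1), we have $a_i\le b_i$, and the proportion of $(b_{i-1},b_i]$ filled by $[a_i,b_i]$ tends to $(G-d\theta/\sigma)/R$. So $E(\xi,\alpha,l)$ has lower density at least
$$\frac{G-d\theta/\sigma}{g(1+\sigma)R}.$$
As $l\to1$ this tends to $\kappa(\alpha)/(1+\sigma)$. Since $\sigma$ is arbitrary, the constant in Theorem 1 is optimal.
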